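\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\ola}{\overleftarrow}
\newcommand{\ora}{\overrightarrow}
\newcommand{\ie}{\text{\rm !`}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\sP}{\mathsf{P}}
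\newcommand{\sPd}{\mathsf{P}^{\dag}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbPd}{\mathbb{P}^{\dag}}
\newcommand{\hT}{\hat{T}}
\newcommand{\bT}{\bar{T}}
\newcommand{\Fx}{\mathfrak{x}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\olphi}{\ola{\phi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\QCls}{\CQ\text{-}\mathbf{Cls}}
\newcommand{\QInt}{\CQ\text{-}\mathbf{Int}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Alg}{\mathbf{Alg}}

\title{Lax distributive laws, nuclei and idempotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary small quantaloid $\CQ$ we determine all lax distributive laws over the presheaf 2-monad $\bbP$ of the four 2-monads $\bbP$, $\bbPd$, $\bbP\bbPd$ and $\bbPd\bbP$ on $\QCat$, whose flat laws were found by Lai, Shen and Tholen. The laws of $\bbP$ and of $\bbPd$ correspond to the nuclei on $\CQ$, whereas those of either composite 2-monad correspond to the idempotent two-sided ideals of $\CQ$. Every law is given by an explicit formula, and we identify its lax algebras. We also decide for which 2-monads the standard construction of the flat law yields a lax distributive law, and show that it fails for some 2-monad over every non-trivial quantaloid.
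\end{abstract}

\section{Introduction}

In \emph{monoidal topology} \cite{HST} a category of spaces is specified by a monad and a lax extension of it, and the resulting spaces depend on both choices. Lai, Shen and Tholen \cite{LST} set up this theory for 2-monads $\bbT$ on the 2-category $\QCat$ of categories enriched in a small quantaloid $\CQ$. There, a lax extension of $\bbT$ to $\CQ$-distributors amounts to a lax distributive law of $\bbT$ over the presheaf 2-monad $\bbP$. Building on \cite{ACT,LT}, they show that $\bbT$ has exactly one \emph{flat} law if it keeps the Yoneda embeddings fully faithful. They apply this to $\bbP$, to the copresheaf 2-monad $\bbPd$, and to the composites $\bbP\bbPd$ and $\bbPd\bbP$. The lax algebras of these four flat laws are, in this order, the $\CQ$-closure spaces, the monads in $\QDist$, the $\CQ$-interior spaces, and once more the $\CQ$-closure spaces.

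A flat law is the least law of its 2-monad, and these results leave open what lies above it. This paper gives the complete answer for the four 2-monads, with no condition on $\CQ$. By an \emph{ideal} of $\CQ$ we mean a set $\CI$ of arrows closed under joins and under composition with arbitrary arrows on either side. It is \emph{idempotent} if each of its members is a join of composites of two of its members. We prove the following.
\begin{enumerate}[label=$\bullet$]
\item The laws of $\bbP$ correspond to the nuclei $j$ on $\CQ$. The lax algebras are the $\CQ$-closure spaces whose closed presheaves have $j$-fixed values (Section \ref{single}).
\item The laws of $\bbPd$ correspond to the nuclei as well. The lax algebras are the monads in $\QDist$ with $j$-fixed values (Section \ref{single}).
\item The laws of $\bbP\bbPd$ correspond, with the order reversed, to the idempotent ideals $\CI$ of $\CQ$. The lax algebras are the $\CQ$-interior spaces in which every open copresheaf is a join of copresheaves $\omega\circ u$, with $\omega$ open and $u\in\CI$ (Section \ref{double}).
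\item The laws of $\bbPd\bbP$ correspond to the idempotent ideals in the same way. The lax algebras are the $\CQ$-closure spaces in which every closed presheaf is a meet of presheaves $u\rda\omega$, with $\omega$ closed and $u\in\CI$ (Section \ref{codouble}).
\end{enumerate}
The four descriptions in \cite{LST} are the cases $j=1$ and $\CI=\CQ$; we do not use them. Although $\bbP$ and $\bbPd\bbP$ have the same flat algebras, they behave quite differently beyond the flat law. Over Lawvere's quantale $[0,\infty]$, for instance, the first has continuum many laws and the second has exactly two.

The proofs rest on two general theorems, one describing all laws (Section \ref{nuclei}) and one describing all lax algebras (Section \ref{kleisli}), for 2-monads whose free algebras are complete in a suitably functorial way. In Section \ref{limits} we examine what happens when hypotheses are dropped. We give the exact condition under which the construction of \cite[Theorem 4.2]{LST} produces a law, and a 2-monad for which it does not. We also show that, without the axiom on the multiplication of $\bbT$, each of the four 2-functors has a proper class of lax extensions over $[0,\infty]$.

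The earlier classification results known to us concern either strict extensions or the two-valued discrete setting. Strict extensions of 2-functors on quantale-enriched categories are characterized in \cite{BKPV}. On $\mathbf{Set}$, Katsumata and Sato \cite{KS} identify the preorders on several monads, Schoen \cite{Schoen} computes the lattice of lax liftings of the neighbourhood functor, and Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW} determine the strict extensions of accessible functors and of the powerset functor. Section \ref{kleisli} adapts the presentation of lax algebras as Kleisli monoids of a power-enriched monad; see \cite{Seal,HS} and \cite[Chapter IV]{HST}. The link between idempotent distributors and complete distributivity, which lies behind Section \ref{double}, is known from \cite{RW,Stubbe2007}. Theorem \ref{PPd_laws} is also reminiscent of the description by Kelly and Lawvere \cite{KL} of the essential localizations of a presheaf category by idempotent ideals.

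\section{Distributors, presheaves and lax distributive laws}\label{prelim}

We follow the notation of \cite{LST} and refer to \cite{Stubbe2005} for the basic theory. Throughout, $\CQ$ is a small quantaloid, with local order $\preceq$ and internal homs determined by
\[u\preceq v\rda w\iff v\circ u\preceq w\iff v\preceq w\lda u.\]
A $\CQ$-category $X$ has objects $x$ with arrays $|x|\in\operatorname{ob}\CQ$ and homs $X(x,x'):|x|\to|x'|$. Its underlying order, and the induced order of $\CQ$-functors, are denoted by $\leq$; it is \emph{separated} if $\leq$ is antisymmetric. A $\CQ$-distributor $\phi:X\oto Y$ has values $\phi(x,y):|x|\to|y|$. Distributors form a quantaloid $\QDist$, with $(\psi\circ\phi)(x,z)=\bv_y\psi(y,z)\circ\phi(x,y)$ and identities $1_X^*=X(-,-)$. A $\CQ$-functor $f:X\to Y$ gives $f_*=Y(f-,-)\dashv f^*=Y(-,f-)$. For $\CQ$-functors $f,g$ we write
\[\phi(f,g):=g^*\circ\phi\circ f_*\]
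for the distributor with values $\phi(fx,gy)$, and $X(f,g)$ for $1_X^*(f,g)$.

Let $\{q\}$ be the singleton $\CQ$-category with hom $1_q$. The presheaves $\si:X\oto\{q\}$ and the copresheaves $\tau:\{q\}\oto X$ form separated $\CQ$-categories, with
\[\sP X(\si,\si')=\si'\lda\si\quad\text{and}\quad\sPd X(\tau,\tau')=\tau'\rda\tau.\]
Thus $\leq$ is $\preceq$ in $\sP X$, but $\succeq$ in $\sPd X$. The Yoneda embedding is $\sy_Xx=X(-,x)$. A distributor $\phi:X\oto Y$ has transposes $\olphi:Y\to\sP X$, $y\mapsto\phi(-,y)$, and $\ora{\phi}:X\to\sPd Y$, $x\mapsto\phi(x,-)$, and the Yoneda lemma gives
\begin{equation}\label{yoneda}
\phi=\sP X(\sy_X,\olphi)=\olphi^*\circ(\sy_X)_*.
\end{equation}
Each $f:X\to Y$ induces adjunctions $f_!\dashv f^!$ and $f^{\ie}\dashv f_{\ie}$, where
\[f_!=-\circ f^*,\quad f^!=-\circ f_*\quad\text{on presheaves},\qquad f_{\ie}=f_*\circ-,\quad f^{\ie}=f^*\circ-\quad\text{on copresheaves}.\]
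Both $f^!$ and $f^{\ie}$ are restriction along $f$.

A $\CQ$-category $A$ is \emph{complete} if $\sy_A$ has a left adjoint $\sup$. This property is self-dual, so that one also has $\inf:\sPd A\to A$, and it holds for $\sP X$ and $\sPd X$. For $f:X\to A$ and $\si\in\sP X$, the weighted colimit $\si\star f:=\sup f_!\si$ is characterized by
\begin{equation}\label{colim}
A(\si\star f,a)=A(f-,a)\lda\si,
\end{equation}
and it is preserved by left adjoints.

For a 2-monad $\bbT=(T,m,e)$ on $\QCat$ and $f:X\to TY$ we put $f^\sharp=m_Y\cdot Tf$. Then $m_X=1_{TX}^\sharp$, $Tk=(e\cdot k)^\sharp$ and $f^\sharp\cdot Tk=(f\cdot k)^\sharp$. Unwinding the definitions in \cite{LST,Stubbe2017}, the four 2-monads are as follows.
\begin{enumerate}[label=$\bullet$]
\item For $\bbP$ one has $e_X=\sy_X$, $\sP f=f_!$ and $\olphi^\sharp\si=\si\circ\phi$.
\item For $\bbPd$ one has $e_Xx=X(x,-)$, $\sPd f=f_{\ie}$ and $\ora{\phi}^\sharp\tau=\phi\circ\tau$.
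\item An object $\Phi$ of $\sP\sPd X$ with array $q$ is the same as a $\CQ$-functor $\sPd X\to\sPd\{q\}$. In particular, it is monotone and satisfies $\Phi(\tau)\circ u\preceq\Phi(\tau\circ u)$. The $\CQ$-functors $f:X\to\sP\sPd Y$ correspond bijectively to the $\CQ$-functors $\tilde f:\sPd Y\to\sPd X$, by $(\tilde f\rho)(x)=(fx)(\rho)$. For $\bbP\bbPd$ one has
\[(e_Xx)(\tau)=\tau(x),\qquad(\sP\sPd k)\Phi=\Phi\cdot k^{\ie},\qquad f^\sharp\Phi=\Phi\cdot\tilde f.\]
\item Likewise, objects of $\sPd\sP X$ are $\CQ$-functors $\sP X\to\sP\{q\}$, and $f:X\to\sPd\sP Y$ corresponds to $\tilde f:\sP Y\to\sP X$. For $\bbPd\bbP$ one has $(e_Xx)(\si)=\si(x)$, $(\sPd\sP k)\Phi=\Phi\cdot k^!$ and $f^\sharp\Phi=\Phi\cdot\tilde f$.
\end{enumerate}

Let $\mathsf{s}$ be the multiplication of $\bbP$. A \emph{lax distributive law} of $\bbT$ over $\bbP$, briefly a \emph{law} of $\bbT$, is a family of $\CQ$-functors $\lam_X:T\sP X\to\sP TX$ with
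\begin{gather*}
(Tf)_!\cdot\lam_X\leq\lam_Y\cdot T(f_!),\qquad\sy_{TX}\leq\lam_X\cdot T\sy_X,\qquad\mathsf{s}_{TX}\cdot(\lam_X)_!\cdot\lam_{\sP X}\leq\lam_X\cdot T\mathsf{s}_X,\\
(e_X)_!\leq\lam_X\cdot e_{\sP X},\qquad(m_X)_!\cdot\lam_{TX}\cdot T\lam_X\leq\lam_X\cdot m_{\sP X}.
\end{gather*}
A \emph{lax extension of the 2-monad} $\bbT$ assigns to each $\phi:X\oto Y$ a distributor $\hT\phi:TX\oto TY$, such that
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item\label{E1} $\phi\preceq\phi'$ implies $\hT\phi\preceq\hT\phi'$,
\item\label{E2} $\hT\psi\circ\hT\phi\preceq\hT(\psi\circ\phi)$,
\item\label{E3} $(Tf)_*\preceq\hT(f_*)$ and $(Tf)^*\preceq\hT(f^*)$,
\item\label{E4} $\phi\preceq(\hT\phi)(e_X,e_Y)$,
\item\label{E5} $\hT\hT\phi\preceq(\hT\phi)(m_X,m_Y)$; equivalently, $\hT\hT\phi\circ m_X^*\preceq m_Y^*\circ\hT\phi$.
\end{enumerate}
If only \ref{E1}--\ref{E3} are required, $\hT$ is a \emph{lax extension of the 2-functor} $T$. It is \emph{flat} if $\hT1_X^*=1_{TX}^*$ for all $X$. We use the following facts.

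\begin{prop}[{\cite[Section 8]{LST}}]\label{known}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item The formulas $\ola{\hT\phi}=\lam_X\cdot T\olphi$ and $\lam_X=\ola{\hT(\sy_X)_*}$ define an order isomorphism between the laws of $\bbT$ and the lax extensions of $\bbT$, both ordered pointwise.
\item Every lax extension of the 2-functor $T$ satisfies $\hT(\phi(f,g))=(\hT\phi)(Tf,Tg)$.
\item The formula $\bT\phi=T\sP X(T\sy_X,T\olphi)$ defines a lax extension of the 2-functor $T$.
\item The category of lax algebras of a law is isomorphic to the following category $\Alg(\hT)$. Its objects are the $\CQ$-categories $X$ with a distributor $\al:X\oto TX$ such that
\[1_X^*\preceq e_X^*\circ\al\quad\text{and}\quad\hT\al\circ\al\preceq m_X^*\circ\al.\]
Its morphisms $f:(X,\al)\to(Y,\al')$ are the $\CQ$-functors with $\al\circ f^*\preceq(Tf)^*\circ\al'$ or, equivalently, $\al\preceq\al'(f,Tf)$.
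\end{enumerate}
\end{prop}

From now on we identify a law with its lax extension, and we write $\theta_X:=\hT1_X^*$. One has $1_{TX}^*\preceq\theta_X$ and $\theta_X\circ\theta_X\preceq\theta_X$. By \eqref{yoneda} and Proposition \ref{known}(2),
\begin{equation}\label{determined}
\hT\phi=\theta_{\sP X}(T\sy_X,T\olphi).
\end{equation}
Hence $\bT$ is the least lax extension of $T$. It satisfies \ref{E4}, by \eqref{yoneda} and the naturality of $e$. Furthermore, \ref{E1}, Proposition \ref{known}(2) and \ref{E5} show that every law satisfies
\begin{equation}\label{bind}
\phi\preceq\theta_Z(f,g)\ \Longrightarrow\ \hT\phi\preceq\theta_Z(f^\sharp,g^\sharp)
\end{equation}
for all $\phi:X\oto Y$, $f:X\to TZ$ and $g:Y\to TZ$. In particular,
\begin{equation}\label{subst}
\theta_X\preceq\theta_Z(f^\sharp,f^\sharp).
\end{equation}

Finally we record a duality. The passage from $X$ to the $\CQ^{\op}$-category $X^{\op}$ reverses distributors and the order of $\CQ$-functors. It turns $\bbT$ into the 2-monad $X\mapsto(T(X^{\op}))^{\op}$ on $\CQ^{\op}\text{-}\mathbf{Cat}$, interchanging $\bbP$ with $\bbPd$ and $\bbP\bbPd$ with $\bbPd\bbP$. The conditions \ref{E1}--\ref{E5} are self-dual. So the laws of a 2-monad correspond to those of its dual, and the least extensions $\bT$ of the two 2-functors correspond to each other. Lax algebras are not self-dual and will be treated separately.

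\section{Distributive laws versus nuclei on 2-monads}\label{nuclei}

\begin{defn}
A 2-monad $\bbT$ on $\QCat$ is \emph{sup-enriched} (resp.\ \emph{inf-enriched}) if every $TX$ is separated and complete and every $f^\sharp:TX\to TY$ is a left (resp.\ right) adjoint. A \emph{nucleus} on $\bbT$ is a family of $\CQ$-functors $R_X:TX\to TX$ with
\[1\leq R_X=R_X\cdot R_X\quad\text{and}\quad(R_Y\cdot f)^\sharp\cdot R_X\leq R_Y\cdot f^\sharp\]
for all $f:X\to TY$. Dually, a \emph{conucleus} is a family $L_X:TX\to TX$ with
\[L_X\cdot L_X=L_X\leq1\quad\text{and}\quad L_Y\cdot f^\sharp\leq(L_Y\cdot f)^\sharp\cdot L_X.\]
\end{defn}

The 2-monad $\bbP$ is sup-enriched, since $-\circ\phi\dashv-\lda\phi$. The 2-monad $\bbP\bbPd$ is both sup- and inf-enriched, since there $f^\sharp=\tilde f^!=-\circ\tilde f_*$ has adjoints on both sides. By duality, $\bbPd$ is inf-enriched and $\bbPd\bbP$ has both properties.

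\begin{lem}\label{witness}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $\bbT$ be sup-enriched, $\chi:TX\oto B$, $b\in B$ and $s=\sup\chi(-,b)$. There is $\FX\in TTX$ with $m_X\FX=s$ and $1_{|b|}\preceq\bT\chi(\FX,e_Bb)$. Moreover, if $1_{|b|}\preceq\chi(s,b)$, then $\chi(-,b)=TX(-,s)$.
\item Let $\bbT$ be inf-enriched, $\chi:B\oto TX$, $b\in B$ and $s=\inf\chi(b,-)$. There is $\FX\in TTX$ with $m_X\FX=s$ and $1_{|b|}\preceq\bT\chi(e_Bb,\FX)$. Moreover, if $1_{|b|}\preceq\chi(b,s)$, then $\chi(b,-)=TX(s,-)$.
\end{enumerate}
\end{lem}

\begin{proof}
The statements are dual, and we prove (1). Put $\si=\chi(-,b)$ and $\FX=\si\star e_{TX}$. The left adjoints $m_X$ and $T\sy_{TX}$ preserve this colimit. So $m_X\FX=\si\star1_{TX}=s$, and \eqref{colim} and \ref{E4} give
\[\bT\chi(\FX,e_Bb)=\bT\chi(e_{TX}-,e_Bb)\lda\si\succeq\si\lda\si\succeq1_{|b|}.\]
One always has $\si\preceq TX(-,s)$. If $1_{|b|}\preceq\si(s)$, then also $TX(-,s)\preceq\si(s)\circ TX(-,s)\preceq\si$.
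\end{proof}

\begin{thm}\label{general}
The laws of a sup-enriched 2-monad $\bbT$ correspond to the nuclei $R$ on $\bbT$, by an order isomorphism determined by
\[\theta_X=TX(1,R_X),\qquad\hT\phi=T\sP X(T\sy_X,R_{\sP X}\cdot T\olphi).\]
Dually, the laws of an inf-enriched 2-monad correspond to its conuclei $L$, by an order anti-isomorphism determined by $\theta_X=TX(L_X,1)$.
\end{thm}

\begin{proof}
{\bf Step 1.} Every law $\hT$ gives a nucleus. Put $R_X=\sup\cdot\ola{\theta_X}$. For $\Fz\in TX$, let $\FX$ be given by Lemma \ref{witness}(1) for $\chi=\theta_X$ and $b=\Fz$. By \ref{E5},
\[1_{|\Fz|}\preceq\bT\theta_X(\FX,e_{TX}\Fz)\preceq\hT\theta_X(\FX,e_{TX}\Fz)\preceq\theta_X(m_X\FX,\Fz)=\theta_X(R_X\Fz,\Fz).\]
The lemma now yields $\theta_X=TX(1,R_X)$, and this equation determines $R_X$ because $TX$ is separated. From $1_{TX}^*\preceq\theta_X$ and $\theta_X\circ\theta_X\preceq\theta_X$ one gets $1\leq R_X=R_X\cdot R_X$. For $f:X\to TY$ one has
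\[1_X^*\preceq TY(R_Y\cdot f,R_Y\cdot f)=\theta_Y(R_Y\cdot f,f),\]
so that $\theta_X\preceq\theta_Y((R_Y\cdot f)^\sharp,f^\sharp)$ by \eqref{bind}. Evaluation at $(R_X\Fz,\Fz)$ gives $(R_Y\cdot f)^\sharp R_X\Fz\leq R_Yf^\sharp\Fz$.

{\bf Step 2.} Conversely, let $R$ be a nucleus. In this step and the next, $\theta_X$ stands for $TX(1,R_X)$, and $\hT$ is defined by \eqref{determined}. Then $1_{TX}^*\preceq\theta_X=\theta_X\circ\theta_X$. Since $1\leq R$, the nucleus condition implies
\begin{equation}\label{twohalves}
f^\sharp\cdot R_X\leq R_Z\cdot f^\sharp\quad\text{and}\quad(R_Z\cdot f)^\sharp\leq R_Z\cdot f^\sharp
\end{equation}
for all $f:X\to TZ$, and the first inequality gives \eqref{subst}.

We show that \eqref{bind} holds. Suppose $\phi\preceq\theta_Z(f,g)=TZ(f,R_Z\cdot g)$, and let $h=-\star f:\sP X\to TZ$. By \eqref{colim} one has $h\cdot\sy_X=f$ and $h\cdot\olphi\leq R_Z\cdot g$. Therefore
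\begin{align*}
\hT\phi&\preceq\theta_Z(h^\sharp\cdot T\sy_X,h^\sharp\cdot T\olphi)&&\text{(by \eqref{subst})}\\
&\preceq\theta_Z(f^\sharp,(R_Z\cdot g)^\sharp)\\
&\preceq\theta_Z(f^\sharp,R_Z\cdot g^\sharp)&&\text{(by \eqref{twohalves})}\\
&=\theta_Z(f^\sharp,g^\sharp).&&(R_Z\text{ is idempotent})
\end{align*}

{\bf Step 3.} $\hT$ is a law with $\hT1_X^*=\theta_X$. Condition \ref{E1} is clear, while \ref{E3} and \ref{E4} follow from $\bT\preceq\hT$. For \ref{E2}, let $\phi:X\oto Y$ and $\psi:Y\oto Z$. Then
\[\psi\preceq\sP X(\olphi,\ola{\psi\circ\phi})\preceq\theta_{\sP X}(e_{\sP X}\cdot\olphi,e_{\sP X}\cdot\ola{\psi\circ\phi}),\]
so \eqref{bind} gives
\[\hT\psi\circ\hT\phi\preceq\theta_{\sP X}(T\olphi,T\ola{\psi\circ\phi})\circ\theta_{\sP X}(T\sy_X,T\olphi)\preceq\hT(\psi\circ\phi).\]
For \ref{E5}, apply \eqref{bind} to the defining equation \eqref{determined}:
\[\hT\hT\phi\preceq\theta_{\sP X}((T\sy_X)^\sharp,(T\olphi)^\sharp)=\theta_{\sP X}(T\sy_X\cdot m_X,T\olphi\cdot m_Y)=(\hT\phi)(m_X,m_Y).\]
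Lastly, $\theta_X\preceq\hT1_X^*$ by \eqref{subst}, and the reverse inequality is \eqref{bind} with $f=g=e_X$.

By \eqref{determined} a law is determined by the distributors $\hT1_X^*$. The two constructions are therefore mutually inverse, and both are monotone.
\end{proof}

\section{Lax algebras versus Kleisli monoids}\label{kleisli}

For an inf-enriched 2-monad $\bbT$, a \emph{Kleisli monoid} is a $\CQ$-category $X$ with a $\CQ$-functor $n:X\to TX$ such that
\[n\leq e_X\quad\text{and}\quad n\leq n^\sharp\cdot n.\]
A morphism $f:(X,n)\to(Y,n')$ is a $\CQ$-functor with $n'\cdot f\leq Tf\cdot n$.

\begin{thm}\label{monoids}
Let $\hT$ be a law of an inf-enriched 2-monad $\bbT$, with conucleus $L$. Then $n\mapsto n_*$ defines an isomorphism from the category of Kleisli monoids with $L_X\cdot n=n$ onto $\Alg(\hT)$.
\end{thm}

\begin{proof}
{\bf Step 1.} Every lax algebra structure $\al$ is of the form $n_*$ for a unique $n$. Put $n=\inf\cdot\ora{\al}$. For $x\in X$, let $\FX$ be given by Lemma \ref{witness}(2) for $\chi=\al$ and $b=x$. The two axioms of a lax algebra give
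\[1_{|x|}\preceq\hT\al(e_Xx,\FX)\circ\al(x,e_Xx)\preceq\al(x,m_X\FX)=\al(x,nx),\]
so that $\al=n_*$ by the lemma. Uniqueness holds because $TX$ is separated.

{\bf Step 2.} For $\al=n_*$ the unit axiom says that $n\leq e_X$, which we now assume. By Proposition \ref{known}(2), the multiplication axiom says that
\begin{equation}\label{mult}
\theta_{TX}((Tn)(nx),\FX)\preceq TX(nx,m_X\FX)
\end{equation}
for all $x\in X$ and $\FX\in TTX$. Suppose this holds, and take $\FX=(Tn)(L_Xnx)$. By \eqref{subst}, the left-hand side is above $\theta_X(nx,L_Xnx)\succeq1_{|x|}$. Hence $n\leq n^\sharp\cdot L_X\cdot n$. As $L_X\leq1$ and $n^\sharp\leq e_X^\sharp=1$, we obtain both $n\leq n^\sharp\cdot n$ and $n=L_X\cdot n$. Conversely, these two conditions imply \eqref{mult}, since
\begin{align*}
\theta_{TX}((Tn)(nx),\FX)&\preceq\theta_X(n^\sharp nx,m_X\FX)&&\text{(by \eqref{subst})}\\
&\preceq\theta_X(nx,m_X\FX)&&(n\leq n^\sharp\cdot n)\\
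&=TX(nx,m_X\FX).&&(L_X\cdot n=n)
\end{align*}

{\bf Step 3.} The condition on a morphism of lax algebras is $TX(nx,\Fx)\preceq TY(n'fx,(Tf)\Fx)$ for all $x$ and $\Fx$. Taking $\Fx=nx$ gives $n'\cdot f\leq Tf\cdot n$, and the converse follows from the $\CQ$-functoriality of $Tf$.
\end{proof}

Different laws always have different classes of lax algebras. This needs no hypothesis on $\bbT$.

\begin{prop}
For laws $\hT$ and $\hT'$ of any 2-monad $\bbT$, one has $\hT\preceq\hT'$ if, and only if, every object of $\Alg(\hT')$ lies in $\Alg(\hT)$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, put $\theta'_X=\hT'1_X^*$ and $\al=m_X^*\circ\theta'_X:TX\oto TTX$. Then $e_{TX}^*\circ\al=\theta'_X\succeq1_{TX}^*$, and \ref{E5} gives
\[\hT'\al\circ\al=(Tm_X)^*\circ\hT'\theta'_X\circ m_X^*\circ\theta'_X\preceq(Tm_X)^*\circ m_X^*\circ\theta'_X=m_{TX}^*\circ\al.\]
So $(TX,\al)$ lies in $\Alg(\hT')$, and hence in $\Alg(\hT)$. Consequently,
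\[\theta_{TX}\circ\al\preceq(Te_{TX})^*\circ\hT\al\circ\al\preceq(Te_{TX})^*\circ m_{TX}^*\circ\al=\al.\]
Since $\al(\Fx,(Te_X)\Fz)=\theta'_X(\Fx,\Fz)$, it follows with \eqref{subst} that
\[\theta_X(\Fx,\Fz)\preceq\theta_{TX}((Te_X)\Fx,(Te_X)\Fz)\circ\al(\Fx,(Te_X)\Fx)\preceq\theta'_X(\Fx,\Fz).\]
Now use \eqref{determined}.
\end{proof}

\section{All distributive laws of the (co)presheaf 2-monad}\label{single}

A \emph{nucleus on $\CQ$} \cite{Rosenthal} is a family $j$ of monotone self-maps of the hom-lattices with
\[u\preceq ju=jju\quad\text{and}\quad jv\circ ju\preceq j(v\circ u).\]
Applying $j$ to the values of a distributor $\phi$ gives a distributor $j\phi$, and $j\psi\circ j\phi\preceq j(\psi\circ\phi)$.

\begin{thm}\label{P_laws}
The lattice of nuclei $j$ on $\CQ$ is isomorphic both to that of the laws of $\bbP$ and to that of the laws of $\bbPd$. The laws belonging to $j$ are
\[\hat{\sP}_j\phi(\si,\si')=j(\si'\circ\phi)\lda\si\quad\text{and}\quad\hat{\sP}^{\dag}_j\phi(\tau,\tau')=\tau'\rda j(\phi\circ\tau).\]
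\end{thm}

\begin{proof}
By duality it suffices to treat $\bbP$, and by Theorem \ref{general} we must find its nuclei $R$. For $\phi:X\oto Y$, let $R\phi$ be the distributor with transpose $R_X\cdot\olphi$. The second nucleus condition reads
\begin{equation}\label{Pnucleus}
R_Y\si\circ R\phi\preceq R_X(\si\circ\phi)\qquad(\si\in\sP Y).
\end{equation}
If $j$ is a nucleus on $\CQ$, then $R_X\si=j\si$ defines a $\CQ$-functor, since $w\circ\si\preceq\si'$ implies $w\circ j\si\preceq j\si'$. These $\CQ$-functors clearly form a nucleus on $\bbP$.

Conversely, let $R$ be a nucleus on $\bbP$. The objects of $\sP\{q\}$ are the arrows $u$ with domain $q$, and we put $ju=R_{\{q\}}u$. By \eqref{Pnucleus} for singletons, $j$ is a nucleus on $\CQ$. Let $\si\in\sP X$ and $x\in X$, with $|x|=q$. Applying \eqref{Pnucleus} to $X(x,-):\{q\}\oto X$ gives $(R_X\si)(x)\preceq j(\si(x))$. Applying it to $X(-,x):X\oto\{q\}$ and $\si(x)\in\sP\{q\}$ gives
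\[j(\si(x))\circ X(-,x)\preceq R_X(\si(x)\circ X(-,x))\preceq R_X\si,\]
whence $j(\si(x))\preceq(R_X\si)(x)$. Thus $R_X\si=j\si$, and the correspondence is an order isomorphism.

Finally, restriction along $\sy_X$ commutes with $j$, and $\sy_X^!\olphi_!\si'=\si'\circ\phi$ by \eqref{yoneda}. So the law of $R$ has the values
\[\sP\sP X((\sy_X)_!\si,j(\olphi_!\si'))=\sP X(\si,j(\si'\circ\phi)).\qedhere\]
\end{proof}

We recall two categories from \cite{LST}. An object of $\QCls$, a \emph{$\CQ$-closure space}, is a $\CQ$-category $X$ with a $\CQ$-functor $c:\sP X\to\sP X$ such that $1\leq c=c\cdot c$. The fixed points of $c$ are called \emph{closed}, and morphisms $f:(X,c)\to(Y,d)$ are $\CQ$-functors with $f_!\cdot c\leq d\cdot f_!$. An object of $\Mon(\QDist)$ is a $\CQ$-category $X$ with a distributor $\be:X\oto X$ such that $1_X^*\preceq\be$ and $\be\circ\be\preceq\be$; morphisms are $\CQ$-functors with $\be\preceq\be'(f,f)$.

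\begin{thm}\label{P_alg}
Let $j$ be a nucleus on $\CQ$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\Alg(\hat{\sP}_j)$ is isomorphic to the full subcategory of $\QCls$ of those spaces in which $j\si=\si$ for every closed $\si$.
\item $\Alg(\hat{\sP}^{\dag}_j)$ is isomorphic to the full subcategory of $\Mon(\QDist)$ given by $j\be=\be$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $c=\ola{\al}$ for $\al:X\oto\sP X$. The unit axiom says $\sy_X\leq c\cdot\sy_X$. This is equivalent to $1\leq c$, since it implies
\[\si(x)=\sP X(\sy_Xx,\si)\preceq\sP X(c\sy_Xx,c\si)\preceq(c\si)(x).\]
The multiplication axiom says that $c(j(\Sigma\circ\al))\leq c(\sup\Sigma)$ for all $\Sigma\in\sP\sP X$. For representable $\Sigma$ this gives $c\cdot j\cdot c\leq c$. The latter inequality is also sufficient, because $\Sigma(\si)\preceq\sP X(\si,\sup\Sigma)\preceq\sP X(c\si,c(\sup\Sigma))$ shows that
\[\Sigma\circ\al=\bv_\si\Sigma(\si)\circ c\si\preceq c(\sup\Sigma).\]
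Given $1\leq c$, the inequality $c\cdot j\cdot c\leq c$ means that $c\cdot c=c$ and $j\cdot c=c$. The condition on morphisms transposes to $f_!\cdot c\leq d\cdot f_!$.

(2) The conucleus of $\hat{\sP}^{\dag}_j$ is $\tau\mapsto j\tau$. For $n=\ora{\be}$, the three conditions of Theorem \ref{monoids} read $1_X^*\preceq\be$, $\be\circ\be\preceq\be$ and $j\be=\be$. The condition on morphisms reads $f_*\circ\be\preceq\be'\circ f_*$, which is equivalent to $\be\preceq\be'(f,f)$.
\end{proof}

\section{All distributive laws of the double presheaf 2-monad}\label{double}

In this section $\bbT=\bbP\bbPd$.

\begin{defn}
An \emph{ideal} $\CI$ of $\CQ$ is a family of subsets $\CI(p,q)\subseteq\CQ(p,q)$, each closed under all joins including the empty one, such that $w\circ u\circ v\in\CI$ whenever $u\in\CI$ and $v,w$ are arrows of $\CQ$ composable with it. It is \emph{idempotent} if every member of $\CI$ is a join of arrows $u\circ v$ with $u,v\in\CI$.
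\end{defn}

Ideals need not be down-closed; see Example \ref{examples}(4). In the formulas below, $u\in\CI$ ranges over all members of $\CI$ for which the expression is defined.

\begin{thm}\label{PPd_laws}
The laws of $\bbP\bbPd$ form a lattice anti-isomorphic to that of the idempotent ideals of $\CQ$. The law belonging to $\CI$ is given by
\begin{equation}\label{PPd_formula}
\hT_{\CI}\phi(\Phi,\Psi)=\bw_{\tau\in\sPd X}\ \bw_{u\in\CI}\Psi(\phi\circ\tau\circ u)\lda(\Phi(\tau)\circ u)
\end{equation}
for $\phi:X\oto Y$, $\Phi\in\sP\sPd X$ and $\Psi\in\sP\sPd Y$.
\end{thm}

\begin{proof}
{\bf Step 1.} An idempotent ideal $\CI$ gives a nucleus on $\bbT$. Let $t(v)$ be the largest member of $\CI$ below the arrow $v$. As $w\circ t(v)\circ w'\preceq t(w\circ v\circ w')$, applying $t$ to the homs of $\sPd X$ gives a distributor
\begin{equation}\label{iota}
\iota_X:\sPd X\oto\sPd X,\qquad\iota_X(\rho,\tau)=t(\tau\rda\rho),
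\end{equation}
with $\iota_X\preceq1_{\sPd X}^*$. If $u,v\in\CI$ and $u\circ v\preceq\tau\rda\rho$, then
\[u\preceq\iota_X(\tau\circ u,\tau)\quad\text{and}\quad v\preceq\iota_X(\rho,\tau\circ u).\]
Since $\iota_X(\rho,\tau)$ is a join of such composites $u\circ v$, we get $\iota_X=\iota_X\circ\iota_X$. Define adjoint $\CQ$-functors $L_X\dashv R_X$ on $TX$ by
\[L_X\Phi=\Phi\circ\iota_X,\qquad R_X\Psi=\Psi\lda\iota_X.\]
Then $L_X\cdot L_X=L_X\leq1$, and hence $1\leq R_X=R_X\cdot R_X$. Explicitly,
\begin{equation}\label{R}
(R_X\Psi)(\tau)=\bw_\rho\Psi(\rho)\lda t(\tau\rda\rho)=\bw_{u\in\CI}\Psi(\tau\circ u)\lda u.
\end{equation}
In the second equality, $\preceq$ follows by choosing $\rho=\tau\circ u$, for which $u\preceq t(\tau\rda\rho)$, and $\succeq$ by choosing $u=t(\tau\rda\rho)$, for which $\tau\circ u\preceq\rho$.

Now let $f:X\to TY$ and $g=R_Y\cdot f$. By \eqref{R} one has $(\tilde g\rho)\circ u\preceq\tilde f(\rho\circ u)$ for all $\rho\in\sPd Y$ and $u\in\CI$. Using \eqref{R} again, we find
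\[(g^\sharp R_X\Phi)(\rho)\circ u=(R_X\Phi)(\tilde g\rho)\circ u\preceq\Phi((\tilde g\rho)\circ u)\preceq\Phi(\tilde f(\rho\circ u))=(f^\sharp\Phi)(\rho\circ u).\]
This says that $g^\sharp\cdot R_X\leq R_Y\cdot f^\sharp$. So $R$ is a nucleus.

{\bf Step 2.} The law of $R$ is \eqref{PPd_formula}. The right adjoint of $T\sy_X=((\sy_X)_{\ie})_!$ is restriction along $\tau\mapsto(\sy_X)_*\circ\tau$. By Theorem \ref{general}, the law therefore has the values
\[\bw_\tau(R_{\sP X}(T\olphi)\Psi)((\sy_X)_*\circ\tau)\lda\Phi(\tau)=\bw_\tau\bw_{u\in\CI}\bigl(\Psi(\olphi^*\circ(\sy_X)_*\circ\tau\circ u)\lda u\bigr)\lda\Phi(\tau),\]
which is \eqref{PPd_formula} by \eqref{yoneda}. Its conucleus is $L$, because $L_X\dashv R_X$.

{\bf Step 3.} Every law is determined by an interior operator on the arrows of $\CQ$. Let $\hT$ be an arbitrary law. Since $\bbT$ is both sup- and inf-enriched, Theorem \ref{general} provides a conucleus $L$ and a nucleus $R$ with
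\[TX(L_X,1)=\theta_X=TX(1,R_X).\]
Thus $L_X$ is a left adjoint. Moreover $L_Y\cdot f^\sharp\leq f^\sharp\cdot L_X$ for all $f:X\to TY$; that is,
\begin{equation}\label{Lsubst}
L_Y(\Phi\cdot k)\preceq(L_X\Phi)\cdot k
\end{equation}
for all $\Phi\in TX$ and all $\CQ$-functors $k:\sPd Y\to\sPd X$.

The objects of $\sPd\{q\}$ are the arrows with codomain $q$. Let $i_q\in T\{q\}$ be the identity $\CQ$-functor of $\sPd\{q\}$, and put
\[t_q=L_{\{q\}}i_q.\]
We write $t(v)=t_q(v)$ for $v:p\to q$. Then $t$ is monotone, $t(v)\preceq v$, and $t(v)\circ w\preceq t(v\circ w)$. An object $\Psi\in TY$ with array $q$ is a $\CQ$-functor $\sPd Y\to\sPd\{q\}$, so we may take $\Phi=i_q$ and $k=\Psi$ in \eqref{Lsubst}. This gives
\begin{equation}\label{upper}
L_Y\Psi\preceq t_q\cdot\Psi.
\end{equation}
In particular $t_q=L_{\{q\}}t_q\preceq t_q\cdot t_q$, so $t$ is an interior operator on every hom-lattice.

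We claim that \eqref{upper} is an equality for the representable presheaf $\sy\tau=\tau\rda-$ of any $\tau\in\sPd X$, with $|\tau|=q$. Let $k=\tau\circ-:\sPd\{q\}\to\sPd X$. Then $i_q\preceq\sy\tau\cdot k$, and \eqref{Lsubst} gives
\[t_q\preceq L_{\{q\}}(\sy\tau\cdot k)\preceq(L_X\sy\tau)\cdot k.\]
Evaluating at $\tau\rda\rho$ we obtain
\[t(\tau\rda\rho)\preceq(L_X\sy\tau)(\tau\circ(\tau\rda\rho))\preceq(L_X\sy\tau)(\rho),\]
which proves the claim. Every $\Phi\in TX$ is the weighted colimit $\bv_\tau\Phi(\tau)\circ\sy\tau$ of representables, and the left adjoint $L_X$ preserves it. Therefore
\begin{equation}\label{L}
(L_X\Phi)(\rho)=\bv_\tau\Phi(\tau)\circ t(\tau\rda\rho).
\end{equation}

{\bf Step 4.} The fixed points of $t$ form an idempotent ideal $\CI$. Since $t$ is an interior operator, $\CI$ is closed under joins, and $t(v)$ is its largest member below $v$. For $u\in\CI$ one has $u\circ w=t(u)\circ w\preceq t(u\circ w)$, so $u\circ w\in\CI$. Next we apply \eqref{L} with $X=\{q\}$, first to $\Phi=i_q$ and then to $\Phi=t_q$. Both are sent to $t_q$ by $L_{\{q\}}$. Hence, with $w$ ranging over the arrows with codomain $q$,
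\[t(v)=\bv_ww\circ t(w\rda v)\quad\text{and}\quad t(v)=\bv_wt(w)\circ t(w\rda v).\]
For $u\in\CI$ the first equation gives $w\circ u\preceq w\circ t(w\rda(w\circ u))\preceq t(w\circ u)$, so $\CI$ is an ideal. The second equation shows that it is idempotent.

By \eqref{L}, the conucleus of $\hT$ is the one constructed from $\CI$ in Step 1, so that $\hT=\hT_{\CI}$. Conversely, the conucleus constructed in Step 1 satisfies $(L_{\{q\}}i_q)(v)=\iota_{\{q\}}(v,1_q)=t(v)$, since $i_q=\sy1_q$. It follows that, for two idempotent ideals, $\CI\subseteq\CI'$ if and only if $L\leq L'$, and by Theorem \ref{general} this means $\hT_{\CI'}\preceq\hT_{\CI}$.
\end{proof}

The ideal $\CI=\CQ$ gives the flat law, and the ideal of bottom arrows gives the largest law. With $R_X$ as in \eqref{R}, the law $\hT_{\CI}$ has the components $\lam_X=\sy_{\sP\sPd X}\cdot R_X\cdot((\sy_X)_{\ie})^!$.

An object of $\QInt$, a \emph{$\CQ$-interior space} \cite{LST}, is a $\CQ$-category $X$ with a $\CQ$-functor $c:\sPd X\to\sPd X$ such that $cc\tau=c\tau\preceq\tau$ for all $\tau$. The fixed points of $c$ are called \emph{open}. Morphisms $f:(X,c)\to(Y,d)$ are $\CQ$-functors with $c\cdot f^{\ie}\leq f^{\ie}\cdot d$.

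\begin{thm}\label{PPd_alg}
$\Alg(\hT_{\CI})$ is isomorphic to the full subcategory of $\QInt$ of those spaces in which every open copresheaf is a pointwise join of copresheaves $\omega\circ u$, with $\omega$ open and $u\in\CI$.
\end{thm}

\begin{proof}
We apply Theorem \ref{monoids}, writing $c=\tilde n$, so that $(c\tau)(x)=(nx)(\tau)$. The inequalities $n\leq e_X$ and $n\leq n^\sharp\cdot n$ say that $c\tau\preceq\tau$ and $c\tau\preceq cc\tau$. The condition $n'\cdot f\leq Tf\cdot n$ says that $f^{\ie}d\rho\preceq cf^{\ie}\rho$ for all $\rho\in\sPd Y$, where $d$ corresponds to $n'$. Thus the Kleisli monoids form the category $\QInt$.

By \eqref{L}, the remaining condition $L_X\cdot n=n$ reads
\[c\rho=\bv_\tau c\tau\circ t(\tau\rda\rho)\qquad(\rho\in\sPd X),\]
and here $\succeq$ always holds. If equality holds, every open copresheaf has the required form. Conversely, suppose $c\rho=\bv_i\omega_i\circ u_i$ with $\omega_i$ open and $u_i\in\CI$. Then $\omega_i\circ u_i\preceq\rho$, so $u_i\preceq t(\omega_i\rda\rho)$, and hence $c\rho\preceq\bv_ic\omega_i\circ t(\omega_i\rda\rho)$.
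\end{proof}

\section{All distributive laws of the double copresheaf 2-monad}\label{codouble}

The quantaloids $\CQ$ and $\CQ^{\op}$ have the same idempotent ideals. Dualizing Theorem \ref{PPd_laws} and formula \eqref{R} therefore gives:

\begin{thm}\label{PdP_laws}
The laws of $\bbPd\bbP$ form a lattice anti-isomorphic to that of the idempotent ideals of $\CQ$. The law belonging to $\CI$ and its conucleus are given by
\[\hT^{\dag}_{\CI}\phi(\Phi,\Psi)=\bw_{\si\in\sP Y}\ \bw_{u\in\CI}(u\circ\Psi(\si))\rda\Phi(u\circ\si\circ\phi),\qquad(L_X\Phi)(\si)=\bw_{u\in\CI}u\rda\Phi(u\circ\si).\]
\end{thm}

\begin{thm}\label{PdP_alg}
$\Alg(\hT^{\dag}_{\CI})$ is isomorphic to the full subcategory of $\QCls$ of those spaces in which every closed presheaf is a meet of presheaves $u\rda\omega$, with $\omega$ closed and $u\in\CI$.
\end{thm}

\begin{proof}
We use Theorem \ref{monoids} with $c=\tilde n:\sP X\to\sP X$. The order of $\sPd\sP X$ is the reverse pointwise order, so the axioms of a Kleisli monoid say that $1\leq c$ and $c\cdot c\leq c$. The condition on morphisms says that $c\cdot f^!\leq f^!\cdot d$, which is equivalent to $f_!\cdot c\leq d\cdot f_!$ since $f_!\dashv f^!$. Thus the Kleisli monoids form the category $\QCls$.

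The condition $L_X\cdot n=n$ reads
\[c\si=\bw_{u\in\CI}u\rda c(u\circ\si)\qquad(\si\in\sP X),\]
and here $\preceq$ always holds. If equality holds, every closed presheaf has the required form. Conversely, suppose $c\si=\bw_iu_i\rda\omega_i$ with $\omega_i$ closed and $u_i\in\CI$. Then $u_i\circ\si\preceq\omega_i$, so $c(u_i\circ\si)\preceq\omega_i$, and hence $\bw_iu_i\rda c(u_i\circ\si)\preceq c\si$.
\end{proof}

\begin{exmp}\label{examples}
Let $\CQ$ be a commutative quantale, and let $\bbT$ be either of the two composite 2-monads.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $\CQ$ is divisible, so that its unit is the top element and $u\preceq a$ implies $u=a\circ w$ for some $w$. An ideal with largest element $a$ is then the down-set of $a$, and it is idempotent precisely when $a\circ a=a$. So the laws of $\bbT$ correspond to the idempotent elements of $\CQ$. This covers all frames and all continuous t-norms on $[0,1]$.
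\item In general, the join of a family of idempotent ideals is the join-closure of their union, and the meet of two of them is the join-closure of the set of products of their members. Binary meets therefore distribute over joins. Together with (1), this shows that the lattices of laws of $\bbT$ over commutative quantales are, up to isomorphism, exactly the duals of frames.
\item Lawvere's quantale $([0,\infty],\geq,+)$ is divisible, with idempotents $0$ and $\infty$. So $\bbT$ has only the flat law and the largest law. On the other hand, the fixed sets of nuclei are the subsets closed under numerical suprema and under truncated subtraction of constants. These are the sets $[0,a]$ and $[0,a]\cup\{\infty\}$, with $0\leq a\leq\infty$. So $\bbP$ and $\bbPd$ have continuum many laws.
\item The quantale $([-\infty,\infty],\leq,+)$ has three ideals, namely $\{-\infty\}$, $\{-\infty,\infty\}$ and the whole quantale. All are idempotent, so $\bbT$ has exactly three laws. The middle one comes from an ideal that is not down-closed.
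\end{enumerate}
\end{exmp}

\section{Lax extensions of 2-functors versus lax extensions of 2-monads}\label{limits}

The least extension $\bT$ corresponds to the family $\lam_X=\ola{(T\sy_X)_*}$. By \cite[Theorem 4.2]{LST} it is a law whenever every $T\sy_X$ is fully faithful. The exact condition is as follows.

\begin{prop}\label{criterion}
For a 2-monad $\bbT$ on $\QCat$, the extension $\bT$ is a law if, and only if,
\[\bT1_{T\sP X}^*\preceq T\sP X(m_{\sP X},m_{\sP X})\]
for all $X$. This holds, in particular, if every $T\sP X$ is complete.
\end{prop}

\begin{proof}
Only \ref{E5} is in question. If $A$ is complete, then $T\sup\cdot T\sy_A\cong1$, so $T\sy_A$ is fully faithful and $\bT1_A^*=1_{TA}^*$. With $A=\sP X$ this shows that the stated condition is \ref{E5} for $\phi=1_{\sP X}^*$, and with $A=T\sP X$ it proves the last assertion. Conversely, the condition and Proposition \ref{known}(2) give
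\[\bT\bT\phi=(\bT1_{T\sP X}^*)(TT\sy_X,TT\olphi)\preceq T\sP X(m_{\sP X}\cdot TT\sy_X,m_{\sP X}\cdot TT\olphi)=(\bT\phi)(m_X,m_Y).\qedhere\]
\end{proof}

The condition is strictly weaker than that of \cite{LST}. Over the two-element chain, let $\bbT$ replace a preorder by the equivalence relation it generates. Then $T\sP X$ is non-empty and indiscrete, hence complete, but $T\sy_X$ is not fully faithful for a discrete $X$ with two points. The condition cannot be omitted, however.

\begin{prop}
If $\CQ$ has an object $q$ with $1_q\neq\bot$, there is a 2-monad on $\QCat$ for which $\bT$ is not a law.
\end{prop}

\begin{proof}
On a $\CQ$-category $X$, let $\sim$ be the equivalence relation generated by the pairs $(x,x')$ with $X(x,x')\neq\bot$. All $\CQ$-functors preserve it. Let $TX$ have the objects $(x,n)$, for $x\in X$ and $n\in\mathbb{N}$, with array $|x|$ and
\[TX((x,n),(x',n'))=\begin{cases}X(x,x')&\text{if }n=n'=0,\\ \top&\text{if }n=n'>0\text{ and }x\sim x',\\ \bot&\text{otherwise.}\end{cases}\]
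With $(Tf)(x,n)=(fx,n)$ this is a 2-functor; it preserves the order since $X(x,x')\preceq TX((x,n),(x',n))$. Put $e_Xx=(x,0)$ and $m_X((x,n),k)=(x,n+k)$. The map $m_X$ is a $\CQ$-functor, because $(x,n)\sim(x',n')$ in $TX$ forces $n=n'$ and $x\sim x'$. The monad axioms are those of the monoid $\mathbb{N}$.

Take $X=\{q\}$, and let $a=(q,0)$ and $b=(q,1)$. In $\sP TX$, both $\sy a$ and $\sy b$ lie above the bottom presheaf with array $q$. As $1_q\neq\bot$, we have $\sy a\sim\sy b$. Hence
\[\bT\bT1_X^*((a,1),(b,1))\succeq\bT1_{TX}^*((a,1),(b,1))=\top,\]
whereas $\bT1_X^*(m_X(a,1),m_X(b,1))=T\sP X((\sy q,1),(\sy q,2))=\bot$. So \ref{E5} fails.
\end{proof}

A least law exists for every 2-monad \cite{LT}, but we have no closed formula for it when the condition of Proposition \ref{criterion} fails. Our last result shows that \ref{E5} is also indispensable for the classification theorems.

\begin{prop}
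Over Lawvere's quantale, each of the 2-functors $\sP$, $\sPd$, $\sP\sPd$ and $\sPd\sP$ has pairwise distinct lax extensions $\hT_\kappa$ satisfying {\rm\ref{E1}--\ref{E4}}, indexed by all infinite cardinals $\kappa$.
\end{prop}

\begin{proof}
Let $j$ be the nucleus with $ju=0$ for $u<\infty$ and $j\infty=\infty$. Call a distributor \emph{$\kappa$-small} if it factors in $\QDist$ through a $\CQ$-category with fewer than $\kappa$ objects. Such distributors are closed under finite joins, by taking coproducts, and under composition with arbitrary distributors. Put
\[\hT_\kappa\phi=\bv\{\bT(\phi\vee\psi)\mid\psi\preceq j\phi,\ \psi\text{ is $\kappa$-small}\}.\]
This is monotone and lies above $\bT$, so \ref{E1}, \ref{E3} and \ref{E4} hold. For \ref{E2}, note that $(\phi'\vee\psi')\circ(\phi\vee\psi)$ is the join of $\phi'\circ\phi$ and a $\kappa$-small distributor below $j(\phi'\circ\phi)$.

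Now let $X$ be discrete with $\kappa$ objects, and let $\phi:X\oto X$ have the real number $1$ as its value on the diagonal and $\infty$ elsewhere. Then $j\phi=1_X^*$. For $\kappa'>\kappa$ this distributor is $\kappa'$-small, so $\hT_{\kappa'}\phi(\Fx,\Fx)=0$ for every $\Fx\in TX$.

Suppose that $\psi=\be\circ\al\preceq1_X^*$ factors through $Z$, with fewer than $\kappa$ objects. For each $z\in Z$, the rectangle $\{x\mid\al(x,z)<\infty\}\times\{x'\mid\be(z,x')<\infty\}$ lies in the diagonal, and so has at most one element. Hence $\psi(x,x)=\infty$ for some $x$. The distributor $\chi=\phi\vee\psi$ is thus $\infty$ off the diagonal, and the numerical supremum of its diagonal values is $1$. For the presheaf $\si$ and the copresheaf $\tau$ with constant value $0$ we get
\[(\si\circ\chi)\lda\si=1=\tau\rda(\chi\circ\tau).\]
In the four cases, let $\Fx$ be $\si$, $\tau$, $\sPd X(-,\tau)$ and $\sP X(\si,-)$, respectively. The formulas for the flat laws in Theorems \ref{P_laws}, \ref{PPd_laws} and \ref{PdP_laws} show that $\bT\chi(\Fx,\Fx)$ is numerically at least $1$. The same then holds for $\hT_\kappa\phi(\Fx,\Fx)$, and so $\hT_\kappa\neq\hT_{\kappa'}$.
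\end{proof}

\end{document}
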